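# A Kraft inequality for quickest change detection: Lorden's problem with an unknown post-change law, to within o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a vanishing term, which detection delays can be achieved simultaneously when the post-change law is an unknown member of a finite or smooth parametric family. The answer is a Kraft inequality, and it has the same form under Lorden's and Pollak's criteria. It gives the constant term in Lorden's composite minimax problem and shows that a suitably weighted mixture CUSUM is third-order optimal. For $M$ alternatives the minimax regret is $\log M+o(1)$, attained by the multichart CUSUM. For $M$ independent identical streams this remains true when $\log M=o(\gamma^{1/3})$, where $\gamma$ is the mean time to false alarm.

## 1. The problem and previous results

Independent observations $X_1,X_2,\dots$ have a known law $P$ up to an unknown time $\nu\ge0$, and an unknown law $P_\theta$ afterwards. Write $\mathsf P_{\nu,\theta}$ for this model, $\mathsf P_\theta=\mathsf P_{0,\theta}$, and $\mathsf P_\infty$ for no change. A rule is a stopping time $T\ge1$ for $\mathcal F_n=\mathcal F_0\vee\sigma(X_1,\dots,X_n)$, where $\mathcal F_0$ carries independent randomization. Let $\mathcal C_\gamma=\{T:\mathsf E_\infty T\ge\gamma\}$. The delays of Lorden [12] and Pollak [14] are, respectively,

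$$D_\theta(T)=\sup_\nu\operatorname*{ess\,sup}\mathsf E_{\nu,\theta}[(T-\nu)^+\mid\mathcal F_\nu],\qquad D_\theta(T)=\sup_\nu\mathsf E_{\nu,\theta}[T-\nu\mid T>\nu].$$

Let $I_\theta$ be the Kullback–Leibler divergence of $P_\theta$ from $P$. Optimality as $\gamma\to\infty$ is called second-order if it holds within $O(1)$, and third-order if it holds within $o(1)$.

For known $\theta$, CUSUM solves Lorden's problem exactly (Moustakides [13]), and head-started Shiryaev–Roberts rules are third-order optimal for Pollak's [14, 20]. For unknown $\theta$, the best results I know are these.

- Lorden [12] and Lai [9] proved first-order optimality. Pollak and Siegmund [15] analysed mixture rules, and Dragalin [3] studied the generalized CUSUM.
- For finitely many alternatives, Fellouris and Sokolov [4] proved second-order optimality of multichart and mixture CUSUMs under Lorden's criterion. Bounded gaps also remain in the symmetric Brownian problems of [6, 7].
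- Siegmund and Yakir [19] obtained third-order minimaxity under *Pollak's* criterion for *exponential families*. For Lorden's criterion in dimension $k$, this gives the lower bound $\log\gamma+\frac k2\log\log\gamma+O(1)$ on $\sup_\theta I_\theta D_\theta$. This bound and [4] are the higher-order results reported in the 2026 survey [8].
- Fellouris and Tartakovsky [5] obtained $o(1)$-minimax open-ended tests, where there is no change point.

**What is new.** We close the $O(1)$ gap under Lorden's criterion, for finite and continuous families and for a growing number of streams. Under both criteria we find the whole trade-off between alternatives, without assuming an exponential family.

**Method.** Tartakovsky, Pollak and Polunchenko [20] bound the worst-case delay below by its average over change points, and evaluate that average by treating the past as a head start. We apply this idea with data-dependent weights on the change point, chosen separately for each $\theta$. For a single $\theta$ these weights go back to Moustakides [13] and Ritov [17]. We then couple the alternatives by estimating $\theta$ backwards from the alarm. The resulting inequality parallels the coding bounds of Rissanen [16] and Clarke and Barron [2].

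## 2. Results

Let $\Theta$ be a smooth manifold without boundary. Its components may have different dimensions $k=k(\theta)\ge0$, so finite sets are allowed. Assume $P_\theta\sim P$ and put $\ell_\theta=\log(dP_\theta/dP)$.

- **(A1)** The laws $P_\theta$ are distinct and differ from $P$, and $\theta\mapsto\ell_\theta(x)$ is $C^2$.
- **(A2)** For each compact subset $O$ of a chart, the envelope $H=\sup_O(|\ell|+|\nabla\ell|+\|\nabla^2\ell\|)$ has $\mathsf E_\theta H^3$ bounded on compact subsets of $\Theta$.
- **(A3)** $\mathsf E_\theta\nabla\ell_\theta=0$, and $J_\theta=\operatorname{Cov}_\theta\nabla\ell_\theta=-\mathsf E_\theta\nabla^2\ell_\theta$ is positive definite.
- **(A4)** $\ell_\theta(X_1)$ is non-arithmetic under $\mathsf P_\theta$.

These conditions cover regular exponential families whose sufficient statistic has a density, Student and logistic location families, and multistream versions with an unknown affected subset and unknown shifts. Condition (A4) excludes, for example, an interval of Poisson laws.

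Let $dV=\sqrt{\det J_\theta}\,d\theta$, with $V$ counting measure in dimension zero. Put $S_{m,n}(\theta)=\sum_{m<i\le n}\ell_\theta(X_i)$ and $S_n=S_{0,n}$. We often suppress $\theta$.

Let $t_x=\inf\{n\ge1:S_n\ge x\}$. Under $\mathsf P_\theta$, the overshoot $S_{t_x}-x$ converges in law to a variable $\chi$ with a density [18, Ch. VIII]. Set

$$\zeta=\mathsf Ee^{-\chi},\qquad \varkappa=\mathsf E\chi,\qquad v=\varkappa+\log\zeta.$$

Let $S$ have its $\mathsf P_\theta$-law, and let $S'$ be an independent walk with the $\mathsf P_\infty$-law of $S$. Define

$$\begin{array}{lll}
\text{Lorden:}&\lambda=I\zeta,&\beta=\mathsf E\max_{n\ge0}(-S_n),\\[2pt]
\text{Pollak:}&\lambda=1,&\beta=\mathsf E\log\big(1+\sum_{n\ge1}e^{S'_n}+\sum_{n\ge1}e^{-S_n}\big).
\end{array}$$

The second $\beta$ is the constant $C_\infty$ of [20]. With $c_\theta=\log\lambda+v-\beta$, put

$$r_\theta(T)=I_\theta D_\theta(T)-\log\gamma-c_\theta-\frac k2\log\frac{\log\gamma}{2\pi eI_\theta}.$$

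**Theorem 1 (Kraft inequality).** Under either criterion, for every compact $K\subset\Theta$,

$$\limsup_{\gamma\to\infty}\ \sup_{T\in\mathcal C_\gamma}\int_K e^{-r_\theta(T)}\,dV(\theta)\le1.$$

For continuous $g\ge0$ with compact support, write $\Lambda^g_{m,n}=\int g\,e^{S_{m,n}}\,dV$.

**Theorem 2 (achievability).** Let $p$ be a continuous probability density with respect to $V$, with compact support. Under either criterion there are rules $N\in\mathcal C_\gamma$ with

$$r_\theta(N)\le-\log p(\theta)+o(1),$$

uniformly on compact subsets of $\{p>0\}$. With $g=p/(\lambda\zeta)$ and a suitable $a=\log\gamma+o(1)$, they are

$$\text{Lorden:}\quad N=\inf\Big\{n:\max_{0\le m<n}\Lambda^g_{m,n}\ge e^a\Big\},\tag{1}$$

$$\text{Pollak:}\quad N=\inf\Big\{n:\max_{0\le m<n-L}\ \sum_{|i-m|\le L}\Lambda^g_{i,n}\ge e^a\Big\}.\tag{2}$$

In (2), $L\to\infty$ sufficiently slowly, and $X_{1-L},\dots,X_0$ are simulated from $P$ as a head start.

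When $\Theta$ is one point, the theorems recover the known optimum $I_\theta D_\theta=\log\gamma+c_\theta+o(1)$. We therefore call $I_\theta D_\theta(T)-\log\gamma-c_\theta$ the *regret*.

**Corollary 1.** If $K$ is compact, $V(K)>0$ and $u$ is continuous on $\Theta$, then

$$\inf_{T\in\mathcal C_\gamma}\sup_{\theta\in K}\,[r_\theta(T)-u(\theta)]\longrightarrow\log\int_Ke^{-u}\,dV.$$

In particular, if $k$ is constant on $K$, then under Lorden's criterion

$$\boxed{\ \inf_{T\in\mathcal C_\gamma}\sup_{K}I_\theta D_\theta(T)=\log\gamma+\frac k2\log\frac{\log\gamma}{2\pi e}+\log\int_KI^{1-k/2}\zeta^2e^{\varkappa-\beta}\,dV+o(1).\ }$$

*Proof.* Theorem 1 gives the lower bound. For the upper bound, take $p$ proportional to $e^{-u}$ times a cutoff equal to 1 on $K$, and shrink the cutoff's support to $K$. The boxed formula is the case $u=\frac k2\log I-c$. ∎

For example, let $N(0,\mathrm{Id})$ change to $N(\theta,\mathrm{Id})$ in $\mathbb R^d$, with $0<\theta_0\le|\theta|\le\theta_1$ and $\theta_0<\theta_1$. If $A_d$ is the area of the unit sphere, the minimax regret is

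$$\frac d2\log\frac{\log\gamma}{\pi e}+\log\Big(A_d\log\frac{\theta_1}{\theta_0}\Big)+o(1).$$

**Corollary 2.** For $M$ alternatives, regrets at most $x_i+o(1)$ are simultaneously achievable if and only if $\sum_ie^{-x_i}\le1$. Hence the minimax regret is $\log M+o(1)$. Under Lorden's criterion it suffices to run $M$ ordinary CUSUMs in parallel, with thresholds $\log(\gamma I_i\zeta_i^2)+x_i+o(1)$.

**Theorem 3 (many streams).** Observe $M=M_\gamma$ independent streams, exactly one of which changes from $P$ to a fixed law $P_1\sim P$. Suppose the log-likelihood ratio is non-arithmetic with finite third absolute moment under $P_1$. If $(\log M)^3=o(\gamma)$, then under Lorden's criterion

$$\inf_{T\in\mathcal C_\gamma}\max_{i\le M}I\,D_i(T)=\log(\gamma M)+\log(I\zeta^2)+\varkappa-\beta+o(1).$$

The multichart CUSUM attains this value.

## 3. Tools

To obtain uniformity on compact sets, we take limits along sequences in which $\theta$ also varies, with $\theta\to\theta_*$. A star denotes evaluation at $\theta_*$.

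By Scheffé's lemma, $P_\theta$ is continuous in total variation. Hence $D_\theta(T)$ is lower semicontinuous, and so measurable. With (A2), the functions $I$, $J$ and $\mathsf E_\theta\ell_{\theta'}$ are continuous. So is

$$\rho=\mathsf E_\infty e^{\ell_\theta/2}=\mathsf E_\theta e^{-\ell_\theta/2}<1.$$

Define $\beta^{(L)}$ like $\beta$, keeping only the terms $n\le L$. The inequalities $y\le e^{y/2}$ and $\log(1+y)\le\sqrt y$ give

$$0\le\beta-\beta^{(L)}\le2\rho^L/(1-\rho).\tag{3}$$

The variable averaged in $\beta^{(L)}$ is nonnegative with exponential moment at most $2L+1$. Thus $\beta^{(L)}$ is continuous, and so is $\beta$.

We use Lorden's inequality [11]: for a walk with increments $Y$ of positive mean, the overshoot over any positive level has second moment at most $\frac43\mathsf E(Y^+)^3/\mathsf EY$. We also use an elementary observation.

**Stability.** Suppose a sequence first reaches $x-\eta$ at time $t$, with overshoot greater than $2\eta$. Any sequence within distance less than $\eta$ of it up to time $t$ first reaches $x$ at time $t$. The two overshoots differ by at most $2\eta$.

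**Lemma 1.** If $\theta\to\theta_*$ and $x\to\infty$, then $S_{t_x}-x\Rightarrow\chi_*$ under $\mathsf P_\theta$, and the means converge. Consequently $\zeta$ and $\varkappa$ are continuous.

*Proof.* The increment laws converge weakly. On any fixed time interval, the walks for $\theta$ and $\theta_*$ can therefore be coupled to differ by $o_P(1)$. Since $\chi_*$ has no atom at zero, stability shows that for large fixed $x_0$ and $\theta$ near $\theta_*$, the overshoot laws at all levels in $[x_0,2x_0]$ are as close as desired to that of $\chi_*$.

For general $x$, first pass the level $x-2x_0$. By Lorden's inequality, the remaining distance lies in $[x_0,2x_0]$ with probability $1-O(x_0^{-2})$. The strong Markov property gives convergence in law, and Lorden's inequality gives uniform integrability. ∎

The next lemma writes CUSUM as a Shiryaev–Roberts statistic that receives repeated head starts.

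**Lemma 2.** Let $W_n=\max_{0\le m\le n}e^{S_{m,n}}$, $w_0=1$ and $w_n=(1-W_{n-1}e^{\ell(X_n)})^+$. Then

$$\sum_{m<n}w_me^{S_{m,n}}=\max_{m<n}e^{S_{m,n}}.\tag{4}$$

Moreover $\mathsf E_\infty W_L\le L+1$ and $\mathsf E_\infty W_L/L\to I\zeta$. Every rule with $\mathsf E_\infty T<\infty$ satisfies

$$\mathsf E_\infty\sum_{n<T}w_n\ge I\zeta\,\mathsf E_\infty T.$$

*Proof.* Iterating $W_n=W_{n-1}e^{\ell(X_n)}+w_n$ gives (4) and $\mathsf E_\infty W_L=\sum_{n\le L}\mathsf E_\infty w_n$.

The weights lie in $[0,1]$ and vanish outside the weak descending ladder epochs $0=\iota_0<\iota_1<\cdots$. The cycles are i.i.d., and $w_{\iota_1}=1-e^{S_{\iota_1}}$. Let $\iota^+=\inf\{n:S_n>0\}$. Change of measure and the ladder identities [18, Ch. VIII] give

$$\mathsf E_\infty w_{\iota_1}=\mathsf P_\theta(\iota_1=\infty)=\frac1{\mathsf E_\theta\iota^+},\qquad \mathsf E_\infty\iota_1=\frac1{\mathsf P_\infty(\iota^+=\infty)},\qquad \zeta=\frac{\mathsf P_\infty(\iota^+=\infty)}{I\,\mathsf E_\theta\iota^+}.$$

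So $\mathsf E_\infty w_{\iota_1}/\mathsf E_\infty\iota_1=I\zeta$, and the renewal–reward theorem gives the limit.

Finally let $\kappa=\min\{j:\iota_j\ge T\}$. Since $w_0\ge w_{\iota_\kappa}$, Wald's identity gives

$$\mathsf E_\infty\sum_{n<T}w_n\ge\mathsf E_\infty\sum_{j=1}^\kappa w_{\iota_j}=I\zeta\,\mathsf E_\infty\iota_\kappa\ge I\zeta\,\mathsf E_\infty T.\qquad∎$$

Put $\psi(z)=z+e^{-z}-1\ge0$. No stopping time avoids the cost of overshoot, even if it may discard events of small probability.

**Lemma 3.** Along a sequence with $\theta\to\theta_*$, let the observations be i.i.d. $P_\theta$ and independent of a $\sigma$-field $\mathcal G_0$. Let $\mathcal G_n=\mathcal G_0\vee\sigma(X_1,\dots,X_n)$. Let $\sigma$ be a finite stopping time, let $n_0$ be deterministic, and let $x$ be $\mathcal G_{n_0}$-measurable. Suppose that

$$\mathsf P(\sigma\ge n_0)\to1,\qquad x-S_{n_0}\to\infty\text{ in probability},\qquad S_\sigma-x\Rightarrow Z.$$

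Then $\mathsf E\psi(Z)\ge v_*$.

*Proof.* Restarting at $n_0$, we may assume $n_0=0$ and $x\ge1$.

First let $x\to\infty$ be deterministic and let $\sigma'$ be any integrable stopping time of the observations. With $\alpha=\mathsf E_\theta e^{-S_{\sigma'}}=\mathsf P_\infty(\sigma'<\infty)$,

$$\mathsf E_\theta\psi(S_{\sigma'}-x)=(I\mathsf E_\theta\sigma'+\log\alpha)+\psi(-\log\alpha-x).$$

The first term is nonnegative by Jensen's inequality. So if the left side stays bounded, then $\alpha\to0$.

The one-sided likelihood ratio test is exactly optimal [1, pp. 107–108]: $\mathsf P_\infty(t_y<\infty)\ge\alpha$ implies $\mathsf E_\theta\sigma'\ge\mathsf E_\theta t_y$. By Lemma 1, $\mathsf P_\infty(t_y<\infty)\sim\zeta_*e^{-y}$ and $I\mathsf E_\theta t_y=y+\varkappa_*+o(1)$. Taking $y=\log(\zeta_*/\alpha)-\varepsilon$ and then $\varepsilon\to0$ proves

$$\liminf\mathsf E\psi(S_{\sigma'}-x)\ge v_*.\tag{5}$$

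By conditioning on $\mathcal G_0$, (5) also holds for our random $x$ and for $(\mathcal G_n)$-stopping times with finite conditional mean.

Now assume $\mathsf E\psi(Z)<\infty$, so that $\mathsf E|Z|<\infty$, and put $z=S_\sigma-x$. Choose $A\to\infty$ so slowly that

$$\mathsf E[\psi(z);|z|\le A]\to\mathsf E\psi(Z),\qquad A\,\mathsf P(|z|>A)\to0.$$

Let $t=t_{x+2A}$. Set $\sigma'=\sigma$ if $\sigma<t$ and $|z|\le A$, and $\sigma'=t$ otherwise. This is a stopping time.

Because $e^{-S_n}$ is a martingale, the walk falls by $A$ after time $t$ with probability at most $e^{-A}$. Hence $\mathsf P(\sigma'=t)\le\mathsf P(|z|>A)+e^{-A}=o(1/A)$. On this event $\psi(S_{\sigma'}-x)$ is at most $2A$ plus an $L^2$-bounded overshoot. Thus $\mathsf E\psi(S_{\sigma'}-x)\le\mathsf E\psi(Z)+o(1)$, and (5) applies. ∎

Fix a chart at $\theta_*$ and put

$$U_{m,n}=J_\theta^{-1/2}\nabla S_{m,n}(\theta),\qquad \xi_{m,n}=\log\Lambda^g_{m,n}-S_{m,n}(\theta).$$

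**Lemma 4 (Laplace approximation on all windows).** Fix $g$ with $g(\theta_*)>0$, and fix $\eta>0$ and $0<c_1<c_2$. Let $b\to\infty$ and $\theta\to\theta_*$. With $\mathsf P_\theta$-probability $1-O(1/b)$, the following hold for all $m\le n\le c_2b$, where $t=n-m$:

$$|\log\Lambda^g_{m,n}-tI|\le\eta b,\tag{6}$$

$$\Big|\xi_{m,n}-\log g(\theta_*)+\frac k2\log\frac t{2\pi}-\frac{|U_{m,n}|^2}{2t}\Big|\le\eta\Big(1+\frac{|U_{m,n}|^2}t\Big)\quad\text{if }t\ge c_1b.\tag{7}$$

*Proof.* By (A2) and dominated convergence, $\operatorname{supp}g$ has a finite cover such that, on each piece, $\sup\ell_{\theta'}$ and $\inf\ell_{\theta'}$ have arbitrarily close $\mathsf P_*$-means. Cover a small coordinate ball $O$ about $\theta_*$ in the same way for the Hessian entries. Apply Kolmogorov's inequality to these finitely many functions and to $\nabla\ell_\theta$. For any $\eta'>0$, with probability $1-O(1/b)$, all windows satisfy

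$$\sup_{\theta'\in\operatorname{supp}g}|S_{m,n}(\theta')-t\mathsf E_*\ell_{\theta'}|\le\eta'b,\qquad \sup_{\theta'\in O}\|\nabla^2S_{m,n}(\theta')-t\mathsf E_*\nabla^2\ell_{\theta'}\|\le\eta'b,$$

and $|\nabla S_{m,n}(\theta)|\le\eta'b$. The continuous function $\theta'\mapsto\mathsf E_*\ell_{\theta'}$ has its unique maximum $I_*$ at $\theta_*$. This gives (6).

For (7), fix $\varepsilon>0$, then take $O$ small, then $\eta'$ small. The integral outside $O$ is at most $e^{S_{m,n}(\theta)-c'b}$ for some $c'>0$. Inside $O$, the factor $g\sqrt{\det J}$ is within a factor $1\pm\varepsilon$ of its value at $\theta_*$, and $S_{m,n}(\theta+u)-S_{m,n}(\theta)$ lies between the two quadratics

$$u\cdot\nabla S_{m,n}(\theta)-\tfrac12(1\pm\varepsilon)\,t\,u^\top J_\theta u.$$

Their maximizers are $O(\eta')$, so they lie well inside $O$. Evaluating the two Gaussian integrals gives (7). If $k=0$, take $O=\{\theta_*\}$. ∎

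We need three standard facts about the score.

- $\max_{n\le c_2b}|U_{0,n}|^2/b$ is bounded in $L^{3/2}$, by the Doob and Marcinkiewicz–Zygmund inequalities.
- Moving deterministic endpoints $m,n$ by $o_P(b)$ changes $U_{m,n}$ by $o_P(\sqrt b)$, by Kolmogorov's inequality.
- On deterministic windows with $t\to\infty$, $U_{m,n}/\sqrt t$ is asymptotically standard normal, by Lyapunov's theorem.

The next lemma is a uniform form of classical mixture expansions [10, 15].

**Lemma 5.** Let $\tau(g)=\inf\{n\ge1:\Lambda^g_{0,n}\ge e^a\}$ and

$$F(g)=I\mathsf E_\theta\tau(g)-a-\frac k2\log\frac a{2\pi eI}.$$

Let $a\to\infty$ and $\theta\to\theta_*$.

**(a)** Fix a compact coordinate ball $O$ about $\theta_*$, and put $\Gamma(g)=\sup_O(\log g)^-$. Eventually $F(g)\le C(1+\Gamma(g))$ for all $g$, with $C$ independent of $g$.

**(b)** If $g(\theta_*)>0$, then $\limsup F(g)\le\varkappa_*-\log g(\theta_*)$.

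**(c)** The quantity $e^a\mathsf P_\infty(\tau(g)<\infty)$ is at most $\int g\,dV$, and it tends to $\int g\zeta\,dV$.

*Proof.* (a) Apply Jensen's inequality on the coordinate ball of radius $a^{-1/2}$ about $\theta$. The linear Taylor term averages to zero, so

$$\log\Lambda^g_{0,n}\ge\bar S_n-\tfrac k2\log a-\Gamma(g)-C,\qquad \bar S_n=S_n-a^{-1}\sum_{i\le n}H(X_i).$$

Thus $\tau\le\bar\tau$, the passage time of $\bar S$ over $a+\frac k2\log a+\Gamma(g)+C$. This walk has drift $I-O(1/a)$ and an $L^2$-bounded overshoot. Wald's identity gives (a).

(b) Choose $O$ with $\Gamma(g)<\infty$. Wald's second identity gives $\|\bar\tau\|_2=O(a)$, and then $\|\sum_{i\le\bar\tau}H(X_i)\|_2=O(a)$. Since $S_\tau\le\bar S_{\bar\tau}+a^{-1}\sum_{i\le\bar\tau}H(X_i)$, the variable $(S_\tau-a-\frac k2\log a)^+$ is bounded in $L^2$.

By (6) with $b=a$, we have $\tau=a/I+o_P(a)$. Choose $n_0=a/I-o(a)$ such that $\mathsf P_\theta(\tau>n_0)\to1$ and $a-\log\Lambda^g_{0,n_0}\to\infty$ in probability. By (7), $\xi_{0,n}-\xi_{0,n_0}=o_P(1)$ uniformly over any range $n-n_0=o_P(a)$. Condition on $\mathcal F_{n_0}$ and apply Lemma 1 and stability. This gives $\log\Lambda^g_{0,\tau}-a\Rightarrow\chi_*$.

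By (7) again,

$$S_\tau-a-\frac k2\log\frac a{2\pi I}=(\log\Lambda^g_{0,\tau}-a)-\log g(\theta_*)-\frac{|U_{0,\tau}|^2}{2\tau}+o_P(1).$$

Every subsequential limit law of the right side has mean $\varkappa_*-\log g(\theta_*)-k/2$. The positive part is uniformly integrable, so the reverse Fatou lemma and Wald's identity give (b).

(c) By change of measure,

$$e^a\mathsf P_\infty(\tau<\infty)=\int g(\theta)\,\mathsf E_\theta[e^a/\Lambda^g_{0,\tau}]\,dV.$$

The inner expectation is at most 1, and it tends to $\zeta_\theta$ by the overshoot limit in (b). ∎

## 4. Proof of Theorem 1

Replacing $T$ by $T\wedge n$ does not increase either delay. We may therefore assume $\gamma\le\mathsf E_\infty T<\infty$.

### 4.1 Averaging over the change point

Fix $\theta$. For Lorden's criterion take the weights $w_n$ of Lemma 2, and for Pollak's take $w_n=1$. Put

$$R_n=\sum_{m<n}w_me^{S_{m,n}},\qquad \mu=\mathsf E_\infty\sum_{n<T}w_n\ge\lambda\,\mathsf E_\infty T.$$

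Define a probability measure on pairs consisting of a change point and a path:

$$\mathsf Q(\{\nu\}\times d\omega)=\mu^{-1}w_\nu\mathbf 1_{\{T>\nu\}}\,\mathsf P_{\nu,\theta}(d\omega).$$

Let $\sigma=T-\nu$, and let $\mathcal G_n$ be generated by $\nu$ and $\mathcal F_{\nu+n}$. Under $\mathsf Q$, the observations after $\nu$ are i.i.d. $P_\theta$ and independent of $\mathcal G_0$. By the definition of the delay, $\mathsf E_{\mathsf Q}\sigma\le D_\theta(T)$.

**Lemma 6.** Suppose $D_\theta(T)<\infty$. For every $\mathcal F_T$-measurable $\phi\ge0$,

$$\mathsf E_{\mathsf Q}[\phi/R_T]\le\mathsf E_\infty\phi/(\lambda\gamma).\tag{8}$$

Moreover $R_T\le e^{S_{\nu,T}+B}$ for a variable $B\ge0$ with two properties.

- $\mathsf E_{\mathsf Q}B\le\beta+o(1)$ as $\gamma\to\infty$, uniformly in $T$ and locally uniformly in $\theta$.
- There are $\mathcal G_n$-measurable $B_n$ with $\mathsf E_{\mathsf Q}|B-B_n|\le\rho^n/(1-\rho)$.

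*Proof.* Changing measure at $T$, the left side of (8) equals

$$\mu^{-1}\mathsf E_\infty\Big[\frac\phi{R_T}\sum_{\nu<T}w_\nu e^{S_{\nu,T}}\Big]=\frac{\mathsf E_\infty\phi}\mu.$$

In Lorden's case, $w_\nu>0$ forces $W_\nu=1$. Then (4) gives $R_T=\max_{\nu\le m<T}e^{S_{m,T}}$. Take $B=\max_{n\ge0}(-S_{\nu,\nu+n})$, whose mean is $\beta$.

In Pollak's case take

$$B=\log\Big(1+\sum_{j=1}^\nu e^{S_{\nu-j,\nu}}+\sum_{n\ge1}e^{-S_{\nu,\nu+n}}\Big).$$

Suppose $h_\nu\ge0$ depends only on observations after time $\nu-j$ and has $\mathsf P_{\nu,\theta}$-mean at most $\bar h$. Replacing $\{T>\nu\}$ by the larger, independent event $\{T>\nu-j\}$ gives

$$\sum_\nu\mathsf E_{\nu,\theta}[h_\nu;T>\nu]\le\bar h\,(\mathsf E_\infty T+j).\tag{9}$$

The term $+j$ can be dropped if $h_\nu=0$ for $\nu<j$.

Truncate both sums in $B$ at $L$. This lowers $B$ by at most the sum of the square roots of the omitted terms. Applying (9) to the truncated variable and to each square root gives

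$$\mathsf E_{\mathsf Q}B\le(1+L/\gamma)\beta+2\rho^L/(1-\rho).$$

Take $L=\lceil\sqrt\gamma\rceil$.

In both cases, obtain $B_n$ by omitting the terms after time $\nu+n$. The error is bounded as in (3). ∎

### 4.2 Estimating $\theta$ backwards from the alarm

Let $b=\log\gamma$ and fix $\delta\in(0,1)$. Fix a continuous, compactly supported probability density $g$ that is positive on $K$. Let $s$ be the least integer in $[1,T]$ with $\Lambda^g_{T-s,T}\ge\gamma^{1-\delta}$, and let $s=T$ if there is none. Define

$$q(\theta)=\Big(1-\frac1b\Big)\frac{g(\theta)e^{S_{T-s,T}(\theta)}}{\Lambda^g_{T-s,T}}+\frac{g(\theta)}b,\qquad \bar q(\theta)=\mathsf E_\infty q(\theta).$$

The density $q$ is $\mathcal F_T$-measurable, and $\int\bar q\,dV=1$.

**Claim.** Along any sequence with $\gamma\to\infty$, $T\in\mathcal C_\gamma$, $\theta\to\theta_*\in K$ and $r=r_\theta(T)$ bounded above,

$$\liminf\,[r+\log\bar q(\theta)]\ge\tfrac k2\log(1-\delta).\tag{10}$$

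The claim implies the theorem. Let $\bar k=\max_Kk$ and $\varepsilon>0$. For large $\gamma$, all $T$ and all $\theta\in K$ satisfy

$$(1-\varepsilon)(1-\delta)^{\bar k/2}e^{-r_\theta(T)}\le\bar q(\theta)+\varepsilon.$$

Indeed, a sequence of violations would have $r$ bounded above, and a convergent subsequence would contradict (10). Integrate over $K$ and let $\varepsilon,\delta\to0$.

*Proof of the claim.* We may assume $\bar q(\theta)<\infty$. Work under $\mathsf Q$ and count time from $\nu$, so that the alarm is at $\sigma$. Put $\bar n=b/I$.

**Step 1: the delay concentrates.** Let $G=S_\sigma+B-\log(\lambda\gamma)$. Lemma 6 and Wald's identity give

$$\mathsf Ee^{-G}\le1,\qquad \mathsf EG\le r+v+\frac k2\log\frac{\bar n}{2\pi e}+o(1).\tag{11}$$

Hence $\mathsf E|G|=O(\log b)$ and $\mathsf E|S_\sigma-b|=O(\log b)$. Wald's second identity gives $\mathsf E(S_\sigma-I\sigma)^2=O(b)$. Therefore

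$$\mathsf E|\sigma-\bar n|=O(\sqrt b).\tag{12}$$

**Step 2: the value of $q$ at the true parameter.** Fix a small $\eta>0$. With probability $1-O(b^{-1/2})$, we have $|\sigma-\bar n|\le\eta b$ and the conclusions of Lemma 4 hold with $c_1=(1-\delta)/(2I_*)$ and $c_2=2/I_*$.

On this event, (6) gives $|s-(1-\delta)\bar n|\le\eta b/I+1$. In particular $s<\sigma$, so the backward window contains only post-change observations.

Put $m_0=\lfloor\delta\bar n\rfloor$ and $n_0=\lfloor\bar n-b^{3/4}\rfloor$. Since $\eta$ is arbitrary, the window's endpoints are $m_0+o_P(b)$ and $n_0+o_P(b)$. By (7),

$$Y:=\log q(\theta)-\frac k2\log\frac{(1-\delta)\bar n}{2\pi}=Y_0+o_P(1),\qquad Y_0=-\frac{|U_{m_0,n_0}|^2}{2(n_0-m_0)}.$$

The negative part of $Y$ is uniformly integrable. On the event above, (7) bounds it by $C(1+\max_{n\le c_2b}|U_{0,n}|^2/b)$. On the complement, which has probability $O(b^{-1/2})$, it is $O(\log b)$ because $q\ge g/b$. Fatou's lemma gives

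$$\liminf\mathsf EY\ge-k/2.\tag{13}$$

**Step 3: the overshoot.** Let $Z=G-\log q(\theta)+\log\bar q(\theta)$. Taking $\phi=q(\theta)$ in (8) gives $\mathsf Ee^{-Z}\le1$. With (11) and (13),

$$\mathsf E\psi(Z)\le\mathsf EZ\le r+\log\bar q(\theta)+v-\tfrac k2\log(1-\delta)+o(1).\tag{14}$$

It remains to show that $\liminf\mathsf E\psi(Z)\ge v_*$. If this lower limit is finite, pass to a subsequence attaining it. Then $Z$ is tight, and we may assume it converges in law.

Replacing $B$ by $B_{n_0}$ and $Y$ by $Y_0$ gives $Z=S_\sigma-x+o_P(1)$, where $x$ is $\mathcal G_{n_0}$-measurable. Tightness and Step 1 give $x=b+O_P(\log b)$, whereas

$$S_{n_0}=b-Ib^{3/4}+O_P(\sqrt b).$$

So $x-S_{n_0}\to\infty$ in probability. Also $\mathsf Q(\sigma\ge n_0)\to1$ by (12). Lemma 3 and Fatou's lemma give $\liminf\mathsf E\psi(Z)\ge v_*$. With (14), this proves (10). ∎

## 5. Proofs of Theorem 2 and Corollary 2

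We first record how a head start affects the delay. Let $\tilde g$ be a random mixing function determined by a fixed number of earlier observations, each with law $P$ or $P_\theta$. Suppose $\Gamma(\tilde g)$ has bounded second moments. Run $\tau(\tilde g)$ on fresh observations. Lemma 5(a),(b) and Fatou's lemma, applied to $C(1+\Gamma(\tilde g))-F(\tilde g)\ge0$, give

$$\limsup\mathsf EF(\tilde g)\le\varkappa_*-\mathsf E_*\log\tilde g(\theta_*).\tag{15}$$

Here we used that the densities of the earlier observations converge pointwise as $\theta\to\theta_*$. Below, $O$ is chosen inside $\{g>0\}$.

### 5.1 Lorden's criterion

**False alarms.** Fix $L$. Let $\alpha$ be the $\mathsf P_\infty$-probability that $\Lambda^g_{m,n}\ge e^a$ for some $0\le m<L$ and some $n>m$.

Crossings with $n\le L$ have probability $o(e^{-a})$, by integrability. For $n>L$ we have $\Lambda^g_{m,n}\le\Lambda^{gW_L}_{L,n}$, where $W_L$ is regarded as a function of $\theta$. Lemma 5(c), applied conditionally on $\mathcal F_L$, gives

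$$\limsup e^a\alpha\le\int g\zeta\,\mathsf E_\infty W_L\,dV.\tag{16}$$

We now apply Lorden's argument [12] to blocks. Suppose $\mathsf E_\infty N<\infty$. The alarm is caused by a starting index in some block $[jL,(j+1)L)$, and then $N>jL$. That block's crossing event is independent of $\mathcal F_{jL}$. Therefore

$$1\le\alpha\sum_{j\ge0}\mathsf P_\infty(N>jL)\le\alpha(1+\mathsf E_\infty N/L).\tag{17}$$

Let $a\to\infty$ and then $L\to\infty$. By Lemma 2 and $\int g\zeta\lambda\,dV=1$, we obtain $\liminf e^{-a}\mathsf E_\infty N\ge1$. Thus some $a=\log\gamma+o(1)$ puts $N$ in $\mathcal C_\gamma$.

**Delay.** Discarding starting indices before $\nu$ can only postpone the alarm, so $D_\theta(N)\le\mathsf E_\theta N$.

Let $m^*$ minimize $S_m(\theta_*)$ over $0\le m\le L$, and put $\tilde g=g\,e^{S_{m^*,L}}$. Then $N\le L+\tau(\tilde g)$ and $\Gamma(\tilde g)\le C+\sum_{i\le L}H(X_i)$. Also

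$$\mathsf E_*\log\tilde g(\theta_*)=\log g(\theta_*)+LI_*+\beta_*^{(L)}.\tag{18}$$

Apply (15) and let $L\to\infty$:

$$I D_\theta(N)\le a+\frac k2\log\frac a{2\pi eI}+\varkappa-\beta-\log g(\theta)+o(1).\tag{19}$$

This holds along every convergent parameter sequence in $\{g>0\}$, hence uniformly on its compact subsets. Substituting $g=p/(\lambda\zeta)$ proves the Lorden case.

### 5.2 Pollak's criterion

Keep $L$ fixed in (2) for now.

**False alarms.** Group the centres $m$ into blocks of length $L'>L$, and let $\alpha$ be the crossing probability of one block. After time $L'+L$, all statistics of the first block are dominated by the mixture with weight

$$g\sum_{i=-L}^{L'+L}e^{S_{i,L'+L}}.$$

Since $\int g\zeta\,dV=1$, the argument for (16) gives $\limsup e^a\alpha\le L'+2L+1$.

For $j\ge1$, the event for block $j$ is independent of $\{N>jL'-L\}$. As in (17), $1\le\alpha(2+\mathsf E_\infty N/L')$. Letting $L'\to\infty$ gives $\liminf e^{-a}\mathsf E_\infty N\ge1$.

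**The hazard is uniformly small.** There is $\rho_0<1$ with $\mathsf E_\infty(\Lambda^g_{0,n})^{1/2}\le C\rho_0^n$. To see this, split $\operatorname{supp}g$ into finitely many pieces, each lying in a total variation ball at positive distance from $P$. For the mixture over one piece, each successive likelihood ratio is the density of a law in that convex ball. Its square root therefore has conditional mean bounded away from 1. Sum over the pieces, using subadditivity of the square root.

An alarm at time $n$ caused by centre $m$ requires $N>m-L$, together with a crossing event independent of this. Markov's inequality for the square root gives

$$\mathsf P_\infty(N=n)\le C_Le^{-a/2}\sum_{j\ge1}\rho_0^j\,\mathsf P_\infty(N>n-j).$$

Let $h=C_Le^{-a/2}\sum_{j\ge1}\rho_0^{j/2}$, and take $a$ so large that $1-h\ge\sqrt{\rho_0}$. If all hazards before time $n$ are at most $h$, then $\mathsf P_\infty(N>n-j)\le\rho_0^{-j/2}\mathsf P_\infty(N\ge n)$. By induction,

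$$\mathsf P_\infty(N=n\mid N\ge n)\le h\quad\text{for all }n.$$

**Delay.** For a change at $\nu$, put $\tilde g=g\sum_{|i-\nu|\le L}e^{S_{i,\nu+L}}$. Then $N-\nu\le L+\tau(\tilde g)$, where $\tau$ is run after time $\nu+L$.

This bound is independent of $\{N>\nu-L\}$. Because of the simulated head start, its law is the same for every $\nu\ge0$. Hence

$$D_\theta(N)\le(1-h)^{-L}\,\mathsf E[L+\tau(\tilde g)].$$

Since $\tilde g\ge g$, (15) applies. Identity (18) holds with Pollak's $\beta^{(L)}$, and $ha\to0$. We obtain (19) with $\beta^{(L)}$ in place of $\beta$.

Finally, use (3) and a diagonal argument over $L$ and an exhaustion of $\{p>0\}$ by compact sets. This proves Theorem 2. ∎

### 5.3 Corollary 2

The characterization follows from Theorems 1 and 2, with $p_i$ proportional to $e^{-x_i}$.

Put $g_i=e^{-x_i}/(I_i\zeta_i^2)$. The multichart rule stops when $g_ie^{S_{m,n}(i)}\ge e^a$ for some $i$ and $m<n$. It stops no earlier than the mixture rule (1) built from $p$, so it lies in $\mathcal C_\gamma$. Its delay under alternative $i$ is at most that of the $i$th CUSUM alone. The one-point case of (19) gives regret at most $x_i+o(1)$. ∎

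## 6. Proof of Theorem 3

Let $b=\log(\gamma M)$. The hypothesis gives $b^3=o(\gamma)$.

**Upper bound.** Give every CUSUM the threshold $a$. By (16) and a union bound, the block crossing probability is at most $Me^{-a}(\zeta\mathsf E_\infty W_L+o(1))$. By (17), some $a=b+\log(\lambda\zeta)+o(1)$ meets the false alarm constraint. The one-point case of (19) gives $ID_i\le b+c+o(1)$.

**Lower bound.** Suppose that $\max_iID_i(T)\le b+c-\varepsilon$ along a sequence, with $\gamma\le\mathsf E_\infty T<\infty$. Choose $i$ uniformly, then sample from the measure of Section 4.1 for stream $i$. Call the joint law $\mathsf Q$. Let $R^j$ be the statistic of Section 4.1 for stream $j$, and put

$$G=S_{\nu,T}(i)+B-\log(\lambda\gamma M),\qquad y=\frac1{\lambda\gamma M}\sum_{j\ne i}R^j_T.$$

Wald's identity gives $\mathsf EG\le v-\varepsilon$. Apply (8) with $\phi=1$ and with $\phi=R_T^i/\sum_jR_T^j$, and average over $i$:

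$$\mathsf Ee^{-G}\le M,\qquad \mathsf E\frac1{e^G+y}\le1.\tag{20}$$

*The other streams are negligible.* We have $R_n^j\le\bar R_n^j:=\sum_{m<n}e^{S_{m,n}(j)}$. Split $\sum_j\bar R^j_\nu$ into recent terms, with $\nu-m\le L$, and older terms. Take $L=\lceil Cb\rceil$ with $C$ large.

Use (9), together with $w_\nu\le1$ and $\mu\ge\lambda\mathsf E_\infty T$. The recent part has $\mathsf Q$-mean $O(Mb)$. The square root of the older part has mean $O(M\rho^L)=O(1/\gamma)$. So the older part exceeds 1 with probability $O(1/\gamma)$.

For $j\ne i$, the process $\bar R^j_{\nu+n}-n$ is a martingale given the past at $\nu$. Optional stopping, $\mathsf E\sigma=O(b)$ and Markov's inequality now give

$$\mathsf Q(y>\omega)=O\Big(\frac b{\gamma\omega}+\frac1\gamma\Big)=O(\omega),\qquad\text{where }\omega=\sqrt{b/\gamma}.$$

By (20), the event $A=\{y>\omega\}\cup\{e^G\le\omega\}$ also has probability $O(\omega)$.

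*Reduction to Lemma 3.* Put $Z=\log(e^G+\omega)$. Then $\mathsf E[e^{-Z};y\le\omega]\le1$ by (20). Outside $A$ we have $0\le Z-G\le2\omega e^{-Z}$. On $A$, Jensen's inequality and (20) give

$$\mathsf E[Z-G;A]\le\mathsf Q(A)\log\Big(1+\frac{\omega M}{\mathsf Q(A)}\Big)=O(\omega b)=o(1).$$

Thus $Z-G\to0$ in $L^1$. Since $Z\ge\log\omega$,

$$\mathsf E[\psi(Z);y\le\omega]\le\mathsf EZ+O(\omega\log(1/\omega))\le v-\varepsilon+o(1).$$

So $G$ is tight, and it has a subsequential limit $G_\infty$ with $\mathsf E\psi(G_\infty)\le v-\varepsilon$.

Count time from $\nu$, and include $i$ and all the other streams in $\mathcal G_0$. Let $n_0=\lfloor b/(2I)\rfloor$ and $x=\log(\lambda\gamma M)-B_{n_0}$. Then $G=S_\sigma-x+o_P(1)$ and $x-S_{n_0}\to\infty$ in probability. Since $S_\sigma=b+O_P(1)$, we also have $\mathsf Q(\sigma\ge n_0)\to1$. Lemma 3 gives $\mathsf E\psi(G_\infty)\ge v$, a contradiction. ∎
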